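# Semi-infinite Ext as morphisms through a subcategory: a proof by one cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezrukavnikov proved that the semi-infinite Ext groups of a finite-dimensional graded algebra are the groups of morphisms through a certain subcategory of the derived category. We give a simpler proof. Surjectivity of the comparison map comes from truncating a chain map, and injectivity follows from surjectivity by taking one cone. No auxiliary injective resolutions or direct limits are needed. The argument also proves the generalization due to Bezrukavnikov and Positselski.

## 1. The theorem

Let $A$ be a finite-dimensional $\mathbb Z$-graded algebra over a field. We call the internal degree *weight*. As in [B], fix graded subalgebras $N=A^{\ge0}$, $B=A^{\le0}$ and $K=A^0$ such that:

1. $N$ has weights $\ge0$, $B$ has weights $\le 0$, and $N_0=B_0=K$;
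2. the multiplication maps $N\otimes_KB\to A$ and $B\otimes_KN\to A$ are bijective;
3. $K$ is semisimple and $N$ is self-injective.

Modules are finite-dimensional and graded, and morphisms preserve weights. By (3), an $A$-module is $N$-projective if and only if it is $N$-injective.

Put $D=D^b(A\text{-mod})$, identified as usual with the full subcategory of $D^+(A\text{-mod})$ of complexes with bounded cohomology. Let $\mathcal T\subset D$ be the full triangulated subcategory generated by the $N$-projective $A$-modules. It is called $D_{\infty/2}$ in [B]. We write $[P,Q]$ for the group of homotopy classes of chain maps $P\to Q$.

**Semi-infinite Ext.** A bounded below complex is *convex* if, for each $m$, only finitely many of its terms have a weight $>m$. It is *concave* if the same holds for weights $<m$. Represent $X\in D$ by a convex complex $P$ of $N$-injective $A$-modules, and $Y\in D$ by a concave complex $Q$ of $B$-injective $A$-modules. Then
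$$\operatorname{Ext}^{\infty/2+i}(X,Y)=H^i\operatorname{Hom}^\bullet_A(P,Q)=[P,Q[i]].$$

**Morphisms through $\mathcal T$.** The group $\operatorname{Hom}_{D_{\mathcal T}}(X,Y)$ consists of the diagrams $X\xrightarrow{u}Z\xrightarrow{v}Y$ with $Z\in\mathcal T$, modulo the equivalence relation generated by
$$(wu,v)\sim(u,vw)\qquad\text{for morphisms } w \text{ of }\mathcal T.$$
Addition is by direct sum of the middle objects.

**Theorem** ([B, Theorem 1]). *For all $X,Y\in D$, all $i\in\mathbb Z$, and every choice of $P$ and $Q$, there is an isomorphism*
$$\operatorname{Hom}_{D_{\mathcal T}}(X,Y[i])\;\cong\;\operatorname{Ext}^{\infty/2+i}(X,Y),$$
*natural in $X$ and $Y$.*

Existence of the resolutions, independence of their choice, and functoriality of the right side are all proved below.

### Previous work

Semi-infinite Ext for associative algebras is due to Arkhipov [A], following Feigin and Voronov [V] for Lie algebras. Its description by convex and concave resolutions appears, for small quantum groups, in [FS] and [BFS].

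I know two proofs of the theorem. The original one [B] has three stages.

- It constructs a third kind of resolution, concave and injective over $A$, first for $N$-injective modules and then for bounded complexes of them [B, Lemma 4].
- It uses these to prove $\operatorname{Hom}_D(X,Z)=\varinjlim_n\operatorname{Hom}_D(P/P^{>n},Z)$ for such complexes $Z$ [B, Proposition 1].
- It deduces a direct limit formula for $\operatorname{Hom}_{D_{\mathcal T}}(X,Y)$ and evaluates the limit. This also uses that every object of $\mathcal T$ is represented by such a complex.

Bezrukavnikov and Positselski [BP] generalized the theorem to algebras $N$ that need not be self-injective. They also pass through a direct limit formula [BP, Proposition 1 and Remark 1].

### What is new

The proof below omits all three stages. It never computes the morphisms from $X$ into objects of $\mathcal T$, and it needs no description of those objects. Instead it observes that semi-infinite Ext is a cohomological functor, and that for such a functor the easy half of the theorem, surjectivity, implies the other half.

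The new contribution is this proof, not its ingredients. Lemma 1 is an elementary form of a known criterion [BIK, Lemma 2.6 and Corollary 2.14], in the spirit of Grothendieck's effaceability argument. Lemmas 2 and 3 are standard preliminaries, and [B] needs versions of both (see its Lemmas 1 and 2). The truncation $P/P^{>n}$ is also taken from [B].

All three lemmas are proved here. Beyond elementary homological algebra, we use two textbook facts.

**(F1)** Let $\mathcal H'\subset\mathcal H$ be full triangulated subcategories of a homotopy category of complexes. Suppose that every object of $\mathcal H$ has a quasi-isomorphism to an object of $\mathcal H'$, or that every object has one from an object of $\mathcal H'$. Then $\mathcal H'[\mathrm{qis}^{-1}]\to\mathcal H[\mathrm{qis}^{-1}]$ is an equivalence of triangulated categories [KS, §10.2].

**(F2)** Derived functors can be computed with acyclic objects. That is, if $Q$ is bounded below and $\operatorname{Ext}^{>0}_A(M,Q^j)=0$ for all $j$, then $[M[n],Q]\to\operatorname{Hom}_{D^+}(M[n],Q)$ is bijective for all $n$.

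## 2. The cone argument

In this section $\mathcal T$ may be any full triangulated subcategory of an essentially small triangulated category $D$. Let $E\colon D^{\mathrm{op}}\to\mathrm{Ab}$ be a cohomological functor.

Let $E_{\mathcal T}(X)$ be the set of pairs $(u\colon X\to Z,\ e\in E(Z))$ with $Z\in\mathcal T$, modulo the equivalence relation generated by $(wu,e)\sim(u,w^*e)$ for morphisms $w$ of $\mathcal T$. It is an abelian group under direct sum. All pairs $(0,e)$ and $(u,0)$ represent zero, and $(u,-e)$ is inverse to $(u,e)$, as one sees by taking $w$ to be the diagonal. There is a natural homomorphism
$$\varepsilon_X\colon E_{\mathcal T}(X)\to E(X),\qquad (u,e)\mapsto u^*e .$$

**Lemma 1.** *If $\varepsilon_X$ is surjective for every $X$, then it is bijective for every $X$.*

*Proof.* Suppose $u^*e=0$, and take a distinguished triangle $X\xrightarrow{u}Z\xrightarrow{c}C\to X[1]$. By exactness, $e=c^*f$ for some $f\in E(C)$. Since $\varepsilon_C$ is surjective, $f=t^*e'$ for some $t\colon C\to Z'$ with $Z'\in\mathcal T$ and $e'\in E(Z')$. Hence
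$$(u,e)=(u,(tc)^*e')\sim(tcu,e')=(0,e')\sim0.\qquad\square$$

## 3. Two standard lemmas

Let $\mathcal P$ be the homotopy category of convex complexes of $N$-injective $A$-modules with bounded cohomology. Define $\mathcal Q$ in the same way, using concave complexes of $B$-injective $A$-modules.

**Lemma 2.** *The natural functors $\mathcal P[\mathrm{qis}^{-1}]\to D$ and $\mathcal Q[\mathrm{qis}^{-1}]\to D$ are equivalences.*

*Proof.* For an $A$-module $M$, let $GM$ be the coinduced module $\operatorname{Hom}_B(A,M)$, where maps of all weights are allowed. By (2), its restriction to $N$ is $\operatorname{Hom}_K(N,M)$, which is injective because $K$ is semisimple.

The unit $M\to GM$ is split, as a map of graded vector spaces, by evaluation at $1$. So $M'=GM/M$ is isomorphic to $\operatorname{Hom}_K(N/K,M)$ as a graded space. Thus if $M$ has weights $\le m$, then $GM$ has weights $\le m$ and $M'$ has weights $\le m-1$. Iterating gives a resolution
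$$0\to M\to GM\to GM'\to GM''\to\cdots,$$
which is an additive functor of $M$ and whose term in degree $k$ has weights $\le m-k$.

Let $\mathcal H$ be the homotopy category of all convex complexes with bounded cohomology, and let $C\in\mathcal H$. Resolve $C$ termwise and take the total complex. By the weight estimate, only finitely many terms of the double complex have a weight above any given bound. So we obtain a quasi-isomorphism from $C$ to an object of $\mathcal P$. Also, $C$ receives a quasi-isomorphism from a bounded complex, namely its canonical truncation $\tau_{\le n}C$ for large $n$. Now (F1) gives
$$\mathcal P[\mathrm{qis}^{-1}]\simeq\mathcal H[\mathrm{qis}^{-1}]\simeq D.$$

Self-injectivity was not used, so the claim for $\mathcal Q$ follows by exchanging $N$ and $B$ and negating all weights. $\square$

**Lemma 3.** *If the $A$-module $M$ is $N$-projective and the $A$-module $I$ is $B$-injective, then $\operatorname{Ext}^j_A(M,I)=0$ for $j>0$.*

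*Proof.* We use induction on $\dim M$. Let $V$ be the lowest nonzero weight space of $M$. It is a $B$-submodule.

Choose a graded $K$-complement $U$ to $N_{>0}M$ in $M$. Then $V$ is the lowest weight space of $U$. Since $M$ is $N$-projective, Nakayama's lemma gives $M=N\otimes_KU$. Therefore the $A$-linear action map
$$A\otimes_BV=N\otimes_KV\longrightarrow M$$
is the inclusion of a direct summand over $N$. Its cokernel is $N$-projective of smaller dimension, so the induction hypothesis applies to it.

Finally, $A=N\otimes_KB$ is projective as a right $B$-module, so adjunction gives $\operatorname{Ext}^j_A(A\otimes_BV,I)=\operatorname{Ext}^j_B(V,I)=0$. The long exact sequence completes the induction. $\square$

## 4. Proof of the theorem

Replacing $Q$ by $Q[i]$, we may assume $i=0$. Fix $Q\in\mathcal Q$ representing $Y$, and put $E(P)=[P,Q]$ for $P\in\mathcal P$. The weights of $P$ are bounded above and those of $Q$ are bounded below. So convexity and concavity give
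$$\operatorname{Hom}_A(P^k,Q^j)=0\quad\text{for all but finitely many }(k,j).\tag{$*$}$$

**Step 1: $E$ is a cohomological functor on $D$.** It is cohomological on $\mathcal P$. By Lemma 2, it suffices to show that $E(P)=0$ when $P$ is acyclic.

An acyclic bounded below complex of injectives splits. Hence $P$ splits over $N$, and its modules of cocycles are $N$-projective. By Lemma 3, each complex $\operatorname{Hom}_A(P,Q^j)$ is exact. By $(*)$, so is the total complex $\operatorname{Hom}_A^\bullet(P,Q)$.

**Step 2: $E=\operatorname{Hom}_D(-,Y)$ on $\mathcal T$.** Regarding a chain map as a morphism in $D$ gives a natural transformation $E\to\operatorname{Hom}_D(-,Y)$. By Lemma 3 and (F2), it is bijective on all shifts of $N$-projective modules. By the five lemma, it is bijective on $\mathcal T$. Comparing definitions, we get
$$E_{\mathcal T}(X)=\operatorname{Hom}_{D_{\mathcal T}}(X,Y).$$

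**Step 3: $\varepsilon$ is surjective.** By $(*)$, a chain map $P\to Q$ vanishes on the subcomplex $P^{>n}$ of terms of degree $>n$, once $n$ is large. So it factors through $P/P^{>n}$. This is a bounded complex of $N$-projective modules, so it lies in both $\mathcal P$ and $\mathcal T$.

Lemma 1 now gives an isomorphism, natural in $X$:
$$\operatorname{Hom}_{D_{\mathcal T}}(X,Y)=E_{\mathcal T}(X)\xrightarrow{\ \sim\ }E(X)=[P,Q].$$

Its inverse sends a chain map to its factorization $P\to P/P^{>n}\to Q$, and so commutes with chain maps $Q\to Q'$. The left side inverts quasi-isomorphisms in $Q$, hence so does the right side. By Lemma 2 for $\mathcal Q$, we have an isomorphism of functors on $D^{\mathrm{op}}\times D$. In particular, semi-infinite Ext does not depend on the resolutions. $\blacksquare$

## 5. Complement: the Bezrukavnikov–Positselski theorem

This section is not needed for the theorem above. It shows that the same three steps prove the generalization in [BP].

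We recall the setting of [BP, §§3–4]. One still has $A=N\otimes_KB$ with $K=N_0$ semisimple, but $N$ need not be self-injective. The statement involves a second pair of algebras $N^\#\subset A^\#$ and a finite-dimensional $A^\#$-$A$-bimodule $S$. We use only the following property of their construction. Over $N^\#$ one has
$$S\otimes_AM=N^\vee\otimes_NM,\qquad N^\vee=\operatorname{Hom}_{K^{\mathrm{op}}}(N,K),$$
and this module is $N^\#$-injective when $M$ is $N$-projective.

Let $\mathcal T\subset D$ again be generated by the $N$-projective modules, and let $\Phi\colon\mathcal T\to D^b(A^\#\text{-mod})$ be induced by $S\otimes_A-$. The resolutions are now bounded above:

- $X\in D^b(A^\#\text{-mod})$ is represented by a complex $F$ with weights bounded above, such that $\operatorname{Ext}^{>0}_{A^\#}(F^j,J)=0$ for all $j$ and all $N^\#$-injective $J$;
- $Y\in D$ is represented by a complex $P$ of $N$-projective modules in which, for each $m$, only finitely many terms have a weight $<m$.

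**Theorem** ([BP]). *The group $[F,S\otimes_AP[i]]$ is isomorphic to the group of pairs $(X\to\Phi Z,\ Z\to Y[i])$ with $Z\in\mathcal T$, modulo $(\Phi(w)u,v)\sim(u,vw)$.*

*Proof.* Assume $i=0$. The kernel of the surjection $A\otimes_BM=N\otimes_KM\to M$ has weights strictly above the lowest weight of $M$. So the proof of Lemma 2, with arrows reversed, presents $D$ as the localization of the homotopy category of the complexes $P$ above. Put $E(P)=[F,S\otimes_AP]$. Only finitely many terms of $S\otimes_AP$ share a weight with $F$, and this replaces $(*)$.

*Step 1.* An acyclic $P$ is contractible over $N$. Then $S\otimes_AP$ is contractible over $N^\#$, so it is acyclic with $N^\#$-injective cocycles. Each complex $\operatorname{Hom}_{A^\#}(F^j,S\otimes_AP)$ is therefore exact, and $E(P)=0$. Thus $E$ descends to a covariant cohomological functor on $D$. Likewise $P\mapsto S\otimes_AP$ descends to a triangulated functor $D\to D^-(A^\#\text{-mod})$ extending $\Phi$.

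*Step 2.* The natural map $E\to\operatorname{Hom}(X,\Phi(-))$ is bijective on shifts of $N$-projective modules, by the dual of (F2). Hence it is bijective on $\mathcal T$.

*Step 3.* Every chain map $F\to S\otimes_AP$ lands in $S\otimes_AP^{\ge-n}$ for large $n$, and the subcomplex $P^{\ge -n}$ lies in $\mathcal T$.

Now apply Lemma 1 to $\mathcal T^{\mathrm{op}}\subset D^{\mathrm{op}}$. $\blacksquare$
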